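\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\E{\mathrm E}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\F{\mathcal F}
\newcommand\HH{\mathcal H}
\newcommand\TT{\mathcal T}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Utility Maximization with Proportional Transaction Costs\\ and Many Correlated Assets}
\author{Claude}
\date{Autonomous unpublished manuscript}
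\maketitle

\begin{abstract}
We determine the value of optimal investment in a Black--Scholes market with $n$ correlated stocks and proportional transaction costs, in the limit $n\to\infty$. The covariance matrix is a diagonal matrix plus a Wishart matrix. Expected returns and spreads are both of the order that keeps the Sharpe ratio of the market bounded. In the limit, the market is worth exactly as much as a frictionless market with one risky asset, whose Sharpe ratio is given by a variational formula involving a single stock. This holds at every horizon for exponential utility. It holds over long horizons for general utility functions, and then all investors can use the same fund. The main tool is a counterpart, for adapted controls, of the convex Gaussian min--max formula.

\medskip\noindent\textbf{AMS Classification (2020):} Primary -- 91G10, Secondary -- 93E20, 60B20, 49N15.
\end{abstract}

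\section{Introduction}

This paper concerns an investor who trades a bank account and many correlated stocks, each with a bid-ask spread, and who maximizes the expected utility of terminal wealth. Campi and Owen \cite{CO} proved, in a much more general currency model, that an optimal portfolio exists and can be recovered from a dual minimizer. It is natural to ask next what the optimum is. For correlated stocks this requires solving a free boundary problem whose dimension grows with the number of stocks, even in the Black--Scholes model. We show that, for generic correlations, the problem has an exact limit as this number tends to infinity, and we identify the limit.

The interest rate is zero and the horizon is $T$. There are $n$ stocks and $k$ factors. With independent Brownian motions $W$ and $B$ of dimensions $n$ and $k$, the mid prices follow
\begin{equation}\label{eq:S}
 \frac{dS^i_t}{S^i_t}=\delta\mu^i\,dt+\sigma^i\,dW^i_t+(G^\top dB_t)^i,\qquad S_0^i=1,\qquad \delta:=(nT)^{-1/2}.
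\end{equation}
Stock $i$ is bought at $(1+\delta\lambda^i)S^i$ and sold at $(1-\delta\lambda^i)S^i$. The covariance matrix of returns is $\Sigma:=\operatorname{diag}((\sigma^i)^2)+G^\top G$.

\begin{assumption}\label{ass:market}
\begin{enumerate}
\item $k/n\to\alpha\in(0,\infty)$, and the $k\times n$ matrix $G$ has independent $\mathcal N(0,1/n)$ entries.
\item The types $\zeta^i=(\mu^i,\sigma^i,\lambda^i)$ are independent copies of a bounded random vector $\zeta=(\mu,\sigma,\lambda)$, with $\lambda\ge0$ and $\sigma\ge\sigma_0$ for a constant $\sigma_0>0$.
\item The matrix $G$, the types and $(W,B)$ are independent.
\end{enumerate}
\end{assumption}

We call $(G,\zeta^1,\dots,\zeta^n)$ the \emph{environment}. The investor knows it at time zero and observes $W$ and $B$. The factor $\delta$ keeps the frictionless Sharpe ratio over $[0,T]$ of order one. Spreads are comparable to expected returns, and the off-diagonal part of $\Sigma$ has norm of order one. Thus neither the costs nor the correlations are a perturbation in the limit.

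\begin{assumption}\label{ass:U}
One of the following holds.
\begin{enumerate}
\item $U(x)=-e^{-\gamma x}$ on $\RR$, with $\gamma>0$.
\item $U$ is upper semi-continuous and equals $-\infty$ on $(-\infty,0)$. On $(0,\infty)$ it is increasing, strictly concave and $C^1$, with $U'(0)=\infty$, $U'(\infty)=0$ and $U(x)\le C(1+x^p)$ for some $p\in(0,1)$. The initial wealth $x$ is positive.
\end{enumerate}
\end{assumption}

Let $V$ be the liquidation value of a portfolio with initial wealth $x$. The value function is
\begin{equation}\label{eq:primal}
 u_{n,T}(x):=\sup\E[U(V_T)],
\end{equation}
where the supremum is over admissible strategies and the expectation is conditional on the environment. Let $u^{\mathrm M}(x;\kappa)$ be Merton's value for a unit horizon and one frictionless asset with Sharpe ratio $\kappa$.

The results are the following. Definition \ref{def:p} introduces a problem with \emph{one} stock and auxiliary Gaussian signals. In Theorem \ref{thm:minmax} we prove that it is the exact limit of the multi-period mean-variance problem with $n$ stocks, both for the value and for the distribution of optimal positions. Corollary \ref{cor:kappa} defines from it two numbers $\kappa_T$ and $\kappa$, the Sharpe ratios net of costs, with explicit error bounds. Our main result, Theorem \ref{thm:main}, states that in probability
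\begin{align*}
 u_{n,T}(x)&\to u^{\mathrm M}(x;\kappa_T)&&\text{as $n\to\infty$, for exponential $U$ and every $T$;}\\
 u_{n,T}(x)&\to u^{\mathrm M}(x;\kappa)&&\text{as $n,T\to\infty$ at any relative speed, for every $U$.}
\end{align*}
These values are approached by trading a fund which does not depend on $U$, so mutual fund separation holds in the limit despite the costs. For a given accuracy, the fund is computed at each trading date by a number of multiplications by $G$ and $G^\top$ that does not depend on $n$.

The result has limitations. For non-exponential $U$ and fixed $T$ we prove only that $u^{\mathrm M}(x;\kappa_T)$ is an asymptotic upper bound. The model has no dominant market factor. The formula is variational rather than in closed form.

\medskip
The problem goes back to Magill and Constantinides \cite{MC}. For one stock it was solved in \cite{DN,SS}. Liu \cite{Liu} solved it for several uncorrelated stocks and exponential utility, where it splits into one-stock problems. The correlated case is a long-standing question; see the survey \cite{GM}. It has been studied through its Bellman equation \cite{AMS,CD}, most recently for two stocks in \cite{JKO}. For small costs, \cite{PST} reduces it to an ergodic control problem of the same dimension.

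The closest work in finance is by Emschwiller, Petit and Bouchaud \cite{EPB}. They propose a mean-field reduction to one asset for a one-factor model with linear costs, treat the risk term perturbatively, and conjecture that the reduction is exact for finitely many factors. Here the number of factors is proportional to $n$, so no finite-dimensional mean field exists. Urbani \cite{Ur} derives a one-site description of a different control problem with disordered interactions by the non-rigorous replica method.

For \emph{static} convex problems with a Gaussian matrix, exact limits follow from the convex Gaussian min--max theorem \cite{TOH}, which was recently extended to variables with a fixed number of columns \cite{GMH}. An adapted strategy is an infinite-dimensional variable, constrained by conditional expectations, and is outside the scope of these theorems.

Our proof starts from the conditioning method of Bolthausen \cite{Bo} and Bayati and Montanari \cite{BM}. We use it in a form close to Yang's tensor programs \cite{Ya} and to the Hilbert space formulation of Celentano, Cheng, Pananjady and Verchand \cite{CCPV}. Two further observations carry the argument. First, the limit respects conditional expectations, which we prove with two replicas of the future. Second, by concavity the limiting value is the same in every model of the limiting operator, so the model may be chosen to suit a given strategy. The resulting formula contains a one-sided version of the adapted Bures--Wasserstein distance of \cite{GW}. The passage to expected utility uses consistent price processes, as in \cite{CK,CO}.

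\medskip
Section \ref{sec:prelim} collects the definitions and two lemmas on Gaussian matrices. Section \ref{sec:main} proves the main results, and Section \ref{sec:cases} discusses special cases. The two lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Products and absolute values of vectors are taken coordinatewise. On $\RR^n$ we use $\ip y{y'}:=n^{-1}\sum_iy^iy'^i$ and its norm $\|\cdot\|$, and similarly on $\RR^k$. The augmented filtration $(\F_t)$ is generated by the environment and by $(W,B)$.

The event $\mathcal A_n$ on which the usual operator norm of $G$ is at most $2+\sqrt\alpha$ has probability tending to one. We always work on this event, where $\sigma_0^2I\preceq\Sigma\preceq CI$. Unless stated otherwise, constants $C$ depend only on $\alpha$ and the bounds on $\zeta$. In the $n$-stock market, $\E$ is the expectation given the environment, and $\EE$ is the full expectation restricted to $\mathcal A_n$.

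\subsection{Portfolios and Merton's value}

A strategy is an adapted c\`adl\`ag process $\varphi$ of finite variation with $\varphi_{0-}=0$. It counts the shares held, and its liquidation value is
\[
 V_t=x+\int_0^t\varphi_{s-}\cdot dS_s-\delta\sum_i\lambda^i\Big(\int_{[0,t]}S^i_s\,|d\varphi^i_s|+S^i_t|\varphi^i_t|\Big).
\]
It is admissible if $V$ is bounded below by a constant. In case 2 of Assumption \ref{ass:U} the strategies we construct keep $V>0$, so one may equally require solvency at all times. In the language of \cite{CO}, there are $D=n+1$ assets and $d=1$ consumption good.

Let $U^*(x^*):=\sup_x\{U(x)-xx^*\}$. By Assumption \ref{ass:U}, $|U^*(x^*)|$ grows at most polynomially in $x^*$ and $1/x^*$. With $\beta$ a standard Brownian motion, set
\[
 u^{\mathrm M}(x;\kappa):=\inf_{x^*>0}\big\{\E[U^*(x^*e^{\kappa\beta_1-\kappa^2/2})]+xx^*\big\}.
\]
In case 1 this equals $-e^{-\gamma x-\kappa^2/2}$. In case 2 it is finite and concave in $x>0$, and it is the maximal expected utility from trading $X_s=\kappa s+\beta_s$ on $[0,1]$ without costs and with non-negative wealth. The optimal terminal wealth is $(U')^{-1}(x^*e^{-\kappa X_1+\kappa^2/2})$ for some $x^*>0$, which is a non-decreasing function of $X_1$ \cite[Theorem 2.0]{KS}.

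\subsection{Two mean-variance problems}

Fix a step $h\in(0,1]$ and a number of periods $N$, and let $t_j=jh$. Let $S^\circ_t:=S_te^{-\delta\mu t}$ be the driftless prices, and put $R_j:=S^\circ_{t_j}/S^\circ_{t_{j-1}}$. Consider square integrable $\F_{t_j}$-measurable cash positions $y_j\in\RR^n$, $0\le j<N$, with $y_{-1}=y_N=0$. Define
\begin{equation}\label{eq:fn}
 f_n(y):=\frac1{Nh}\E\Big[h\sum_{j=0}^{N-1}\big(\ip\mu{y_j}-\tfrac12\ip{y_j}{\Sigma y_j}\big)-\sum_{j=0}^N\ip\lambda{|y_j-y_{j-1}R_j|}\Big].
\end{equation}
This functional is continuous and strongly concave. It has a unique maximizer $\hat y$, with value $p_n(h,N)\in[0,C]$. Write $\tn y^2:=N^{-1}\sum_j\E\|y_j\|^2$ and $q_j:=\ip{\hat y_j}{\Sigma\hat y_j}$. Then $\tn y\le C$ whenever $f_n(y)\ge-1$, and
\begin{equation}\label{eq:basic}
 p_n-f_n(y)\ge\frac{\sigma_0^2}2\tn{y-\hat y}^2,\qquad 2p_n=\frac1N\sum_j\E[q_j].
\end{equation}
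The identity follows by maximizing over positive multiples of $\hat y$. We also use the bound
\begin{equation}\label{eq:move}
 \E\big[(S^{\circ i}_t/S^{\circ i}_s-1)^2\,\big|\,\F_s\big]\le Ch,\qquad 0\le t-s\le h.
\end{equation}

The second problem has one stock. Take the type $\zeta$, standard normal variables $w_j,g_j$ for $1\le j\le N$, and standard normal vectors $z_j\in\RR^N$ for $0\le j<N$, all independent. At time $j$ one knows $\zeta$ and all variables of index at most $j$. Let $\E_j$ be the corresponding conditional expectation, and put $\Delta_j:=\E_j-\E_{j-1}$ with $\E_{-1}:=0$. The returns are
\begin{equation}\label{eq:R}
 \bar R_j:=\exp\big(\sqrt h(\sigma w_j+\sqrt\alpha\,g_j)-\tfrac h2(\sigma^2+\alpha)\big).
\end{equation}
For an adapted square integrable $Y=(Y_0,\dots,Y_{N-1})^\top$, with $Y_{-1}=Y_N=0$, let
\[
 \ell(Y):=\frac1{Nh}\E\Big[h\sum_{j=0}^{N-1}\big(\mu Y_j-\tfrac12\sigma^2Y_j^2\big)-\sum_{j=0}^N\lambda|Y_j-Y_{j-1}\bar R_j|\Big],
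\]
\[
 Q_s:=\E[\Delta_sY\,\Delta_sY^\top],\qquad A_s:=\E[Yz_s^\top],\qquad a_s:=\E[Yg_s],\qquad a_0:=0.
\]
For $N\times N$ matrices $Q\succeq0$ and $A$, set
\[
 \Psi(Q,A):=\min\big\{|\sqrt\alpha\,Q^{1/2}-AO|^2:\ O\text{ an $N\times N$ contraction}\big\},
\]
where $|\cdot|$ is the Frobenius norm. Equivalently, $\Psi(Q,A)$ is the squared Bures--Wasserstein distance from $\alpha Q$ to the set $\{D:0\preceq D\preceq AA^\top\}$.

\begin{definition}\label{def:p}
The value of the \emph{one-stock problem} is
\begin{equation}\label{eq:p}
 p(h,N):=\sup_Y\Big\{\ell(Y)-\frac1{2N}\sum_{s=0}^{N-1}\big(|a_s|^2+\Psi(Q_s,A_s)\big)\Big\}.
\end{equation}
\end{definition}

The signals $z_s$ say nothing about future returns. They stand for the positions in the other stocks, and correlating $Y$ with them reduces risk.

\subsection{Terms and Gaussian pairs}

Put $\Gamma_n:=\sqrt{k/n}\,G$. For the normalized inner products, $\Gamma_n^*=\sqrt{n/k}\,G^\top$ and $\|\Gamma_ny\|^2=\ip y{G^\top Gy}$. Let the \emph{data} consist of $n$ copies $\xi^i$ of a random vector $\xi$ and $k$ copies $b^a$ of a random vector $b$. These have all moments, and are independent of each other and of $G$.

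\begin{definition}
\emph{Stock terms} and \emph{factor terms} are the formal expressions generated by the following rules. The coordinates of $\xi$ are stock terms, and those of $b$ are factor terms. A Lipschitz function, possibly constant, of finitely many terms of one kind is a term of that kind. If $y$ is a stock term, then $\Gamma y$ is a factor term. If $v$ is a factor term, then $\Gamma^*v$ is a stock term.
\end{definition}

Using the data, $\Gamma_n$ and $\Gamma_n^*$, and applying functions coordinatewise, each term defines a vector $y^n\in\RR^n$ or $v^n\in\RR^k$. A term is \emph{bounded} if its outermost function is bounded. Products of bounded terms are terms.

\begin{definition}
A \emph{Gaussian pair} consists of probability spaces $\Omega_1$, carrying $\xi$, and $\Omega_2$, carrying $b$, with separable $\HH_r:=L^2(\Omega_r)$, together with linear isometries $J:\HH_1\to\HH_2$ and $K:\HH_2\to\HH_1$. Their ranges consist of centred Gaussian variables. The range of $K$ is independent of $\xi$, and that of $J$ is independent of $b$. We set
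\[
 \Gamma:=\sqrt\alpha\,J+K^*.
\]
\end{definition}

In a Gaussian pair each term has a \emph{value} $\bar y\in\HH_1$ or $\bar v\in\HH_2$. The following is a version of the state evolution of \cite{Bo,BM,Ya}.

\begin{lemma}\label{lem:SE}
Let $y_1,\dots,y_r$ be stock terms, and let $\chi$ be continuous with at most quadratic growth. In every Gaussian pair,
\[
 \EE\Big|\frac1n\sum_i\chi(y_1^{n,i},\dots,y_r^{n,i})-\E[\chi(\bar y_1,\dots,\bar y_r)]\Big|\to0.
\]
The same holds for factor terms.
\end{lemma}

Call a sequence of random vectors $y^n$ \emph{approximable}, with value $Y$, if for each $\epsilon>0$ some term $\psi$ satisfies $\limsup_n\EE\|y^n-\psi^n\|^2\le\epsilon$ and $\|Y-\bar\psi\|^2\le\epsilon$. By truncation, $\psi$ can be taken bounded. Approximability is preserved by $\Gamma_n$, by Lipschitz functions and by multiplication with bounded terms. Inner products of approximable sequences converge in $L^1$ to those of their values.

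From now on, unless stated otherwise, $\xi=(\zeta,w_1,\dots,w_N)$ and $b=(b_1,\dots,b_N)$. In the market, $w_j$ and $b_j$ are the increments of $W$ and $B$ over $[t_{j-1},t_j]$, divided by $\sqrt h$. The value of $\Gamma^*b_j$ is $g_j:=Kb_j$, because $J^*b_j=0$. Moreover $\max_i|(G^\top G)_{ii}-\alpha|\to0$ in probability, and the coordinates of $R_j$ have bounded fourth moments on $\mathcal A_n$. Truncating the exponential therefore shows that $R_j$ is approximable, with value $\bar R_j$ as in \eqref{eq:R}.

\begin{definition}
A Gaussian pair is \emph{filtered} if it has the following form. Each $\Omega_r$ is a product of layers $s=0,\dots,N$. Layer $0$ of $\Omega_1$ carries $\zeta$, and layers $s\ge1$ carry $w_s$ in $\Omega_1$ and $b_s$ in $\Omega_2$. Every layer also carries an independent sequence of i.i.d.\ standard normal variables, with closed span $\mathcal N_{r,s}$. With $\E_s$ the conditional expectation given the layers up to $s$, and $\HH_{r,s}:=\Delta_s\HH_r$, we require
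\[
 J\HH_{1,s}\subseteq\mathcal N_{2,s},\qquad K\HH_{2,s}\subseteq\mathcal N_{1,s}.
\]
\end{definition}

Filtered pairs exist, since all these Hilbert spaces are separable and infinite-dimensional. The same construction with one layer gives a Gaussian pair for any data. In a filtered pair, $J$, $K$ and their adjoints commute with every $\E_s$.

A term is \emph{$s$-adapted} if it uses no $w_j$ or $b_j$ with $j>s$. A \emph{rule} is a tuple $(y_0,\dots,y_{N-1})$ of bounded stock terms such that $y_j$ is $j$-adapted. Let $\TT_r\subseteq\HH_r$ be the closure of the values of all terms, and let $\TT_{r,s}$ be the closure of the values of the $s$-adapted ones. Each is the $L^2$ space of the $\sigma$-field generated by these values.

\begin{lemma}\label{lem:cond}
In a filtered pair the following hold.
\begin{enumerate}
\item $\E_s\TT_r=\TT_{r,s}$.
\item For every stock term $y$, we have $\EE\big\|\E[y^n|\F_{t_s}]\big\|^2\to\|\E_s\bar y\|^2$.
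\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:main}

Assumptions \ref{ass:market} and \ref{ass:U} are in force throughout. We begin with the limit of the mean-variance problem.

\begin{theorem}[Adapted Gaussian formula]\label{thm:minmax}
Fix $h$ and $N$.
\begin{enumerate}
\item $p_n(h,N)\to p(h,N)$ in probability, and the supremum in \eqref{eq:p} is attained.
\item For each $\epsilon>0$ there is a rule $y$ such that $f_n(y^n)$ converges in probability to a constant that is at least $p(h,N)-\epsilon$.
\item Let $Y$ be any maximizer in \eqref{eq:p}. The empirical distribution of $(\zeta^i,w^i,\alpha^{-1/2}(G^\top b)^i,\hat y^i)_{i\le n}$ converges weakly, in probability, to the law of $(\zeta,w,g,Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a filtered pair. For adapted $Y\in\HH_1^N$ set
\[
 f(Y):=\ell(Y)-\frac1{2N}\sum_j\|\Gamma Y_j\|^2.
\]
This functional has a unique maximizer $\hat Y$. Let $\bar p:=f(\hat Y)$. Steps 1 and 2 show that $p_n\to\bar p$, so that $\bar p$ is the same for all filtered pairs. Steps 3 and 4 show that $\bar p=p(h,N)$.

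\emph{Step 1: lower bound for $p_n$.} Let $\Pi_r$ be the orthogonal projection onto $\TT_r$. Since $\Gamma\TT_1\subseteq\TT_2$ and $\Gamma^*\TT_2\subseteq\TT_1$, we have $\Gamma\Pi_1=\Pi_2\Gamma$. By Lemma \ref{lem:cond}, $\Pi_1$ commutes with each $\E_s$. It is also a conditional expectation given a $\sigma$-field for which $\zeta$ and the $\bar R_j$ are measurable. Hence $\Pi_1\hat Y$ is adapted, and $f(\Pi_1\hat Y)\ge f(\hat Y)$ by Jensen's inequality. It follows that $\hat Y_j\in\TT_{1,j}$.

So there is a rule $y$ with $f(\bar y)\ge\bar p-\epsilon$. By Lemma \ref{lem:SE}, each inner product in \eqref{eq:fn}, evaluated at $y^n$, converges in $L^1$ to the corresponding constant. Thus $p_n\ge f_n(y^n)\to f(\bar y)$ in $L^1$.

\emph{Step 2: upper bound for $p_n$.} Pass to a subsequence along which $\EE[p_n]$ tends to its upper limit, and take all further limits along a free ultrafilter. Since $\hat y_j$ is $\F_{t_j}$-measurable and bounded in $L^2$, Lemma \ref{lem:cond} gives
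\[
 \big|\lim\EE\ip{\hat y_j}{\psi^n}\big|\le C\sqrt N\,\|\E_j\bar\psi\|
\]
for every stock term $\psi$. By the Riesz theorem there is $Y_j\in\TT_{1,j}$ with $\lim\EE\ip{\hat y_j}{\psi^n}=\ip{Y_j}{\bar\psi}$. This identity extends to approximable sequences in place of $\psi^n$.

For a factor term $v$, a bounded stock term $\psi$ and a stock term $\psi'$ bounded by one,
\begin{gather*}
 \|\Gamma_n\hat y_j\|^2\ge2\ip{\hat y_j}{\Gamma_n^*v^n}-\|v^n\|^2,\qquad
 \|\sigma\hat y_j\|^2\ge2\ip{\hat y_j}{\sigma\psi^n}-\|\psi^n\|^2,\\
 \ip\lambda{|\hat y_j-\hat y_{j-1}R_j|}\ge\ip{\hat y_j}{\lambda\psi'^n}-\ip{\hat y_{j-1}}{\lambda\psi'^nR_j}.
\end{gather*}
Take expectations, then limits, and then suprema over $v,\psi,\psi'$. Because $Y_j\in\TT_1$ and $\Gamma Y_j\in\TT_2$, the three suprema are $\|\Gamma Y_j\|^2$, $\|\sigma Y_j\|^2$ and $\E[\lambda|Y_j-Y_{j-1}\bar R_j|]$. Also $\lim\EE\ip\mu{\hat y_j}=\E[\mu Y_j]$. Therefore $\limsup\EE[p_n]\le f(Y)\le\bar p$. Together with Step 1 this gives $\EE|p_n-\bar p|\to0$.

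By \eqref{eq:basic} and Step 1, $\hat y_j$ is approximable with value $\hat Y_j$. Hence the empirical distribution in part 3 converges to the law of $(\zeta,w,g,\hat Y)$.

\emph{Step 3: $\bar p\le p(h,N)$.} Let $Q_s$ and $a_s$ be computed from $\hat Y$ in the pair. Choose an orthonormal $N$-tuple $e_s$ in $\HH_{2,s}$, orthogonal to $b_s$, such that the entries of $K^*\Delta_s\hat Y$ lie in the span of $b_s$ and $e_s$. (For $s=0$, omit $b_s$ and $g_s$ here and below.) Put $z_s:=Ke_s$ and $A_s:=\E[\hat Yz_s^\top]$. By polar decomposition there is an orthonormal $N$-tuple $\nu_s$ in $J\HH_{1,s}$ such that
\[
 J\Delta_s\hat Y=Q_s^{1/2}\nu_s,\qquad K^*\Delta_s\hat Y=a_sb_s+A_se_s.
\]
Since $\nu_s$ is orthogonal to $b_s$,
\[
 \sum_j\|\Gamma\hat Y_j\|^2=\sum_s\big(|a_s|^2+\|\sqrt\alpha\,Q_s^{1/2}\nu_s+A_se_s\|^2\big)\ge\sum_s\big(|a_s|^2+\Psi(Q_s,A_s)\big).
\]
For the inequality, project onto the span of $\nu_s$ and note that $-\E[e_s\nu_s^\top]$ is a contraction.

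The variables $(\zeta,w,g,z)$ have the law prescribed in Definition \ref{def:p}. Let $Y'$ be the conditional expectation of $\hat Y$ given them. As the layers are independent, this conditioning commutes with every $\E_s$. So $Y'$ is adapted, has the same $a_s$ and $A_s$ as $\hat Y$, and satisfies $\ell(Y')\ge\ell(\hat Y)$ and $Q_s'\preceq Q_s$. The last relation means that $Q_s'^{1/2}=Q_s^{1/2}O'$ for a contraction $O'$. Multiplying by $O'$ on the right in the definition of $\Psi$ gives $\Psi(Q_s',A_s)\le\Psi(Q_s,A_s)$. Hence the objective in \eqref{eq:p} at $Y'$ is at least $\bar p$.

\emph{Step 4: $p(h,N)\le\bar p$.} Let $Y$ be any strategy in \eqref{eq:p}, and let $O_s$ attain $\Psi(Q_s,A_s)$. We build a filtered pair for this $Y$. In $\mathcal N_{1,s}$ choose independent standard normal $g_s\in\RR$ and $z_s',z_s''\in\RR^N$, and put
\[
 z_s:=O_sz_s'+(I-O_sO_s^\top)^{1/2}z_s''.
\]
This realizes $Y$ on $\Omega_1$, with $\E[Yz_s'^\top]=A_sO_s$.

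Choose any $J$ with $J\HH_{1,s}\subseteq\mathcal N_{2,s}$, and write $J\Delta_sY=Q_s^{1/2}\nu_s$ as in Step 3. Define $Kb_s:=g_s$ and $K\nu_s:=-z_s'$. Map the rest of $\HH_{2,s}$ isometrically into the part of $\mathcal N_{1,s}$ orthogonal to $g_s,z_s',z_s''$, which is independent of $Y$. Then $K^*\Delta_sY=a_sb_s-A_sO_s\nu_s$, so
\[
 \Gamma\Delta_sY=a_sb_s+(\sqrt\alpha\,Q_s^{1/2}-A_sO_s)\nu_s.
\]
In this pair $f(Y)$ equals the objective in \eqref{eq:p}, which is therefore at most $\bar p$.

Thus $\bar p=p(h,N)$, and $Y'$ from Step 3 is a maximizer. Any maximizer $Y$ is the element $\hat Y$ of the pair built in Step 4, which proves part 3.
\end{proof}

The next result turns the dual variables of the discrete problem into continuous processes. These will generate consistent prices.

\begin{proposition}\label{prop:dual}
There are adapted $\RR^n$-valued processes $\eta$ and $r$ on $[0,Nh]$, with $\eta$ continuous, such that:
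\begin{enumerate}
\item $|\eta_t|\le\lambda$, and $\eta_tS_t^\circ+\int_0^tr_sS_s^\circ\,ds$ is a martingale;
\item $\E\int_0^{Nh}\|r_t\|^2dt\le CNh$, and for $t\in(t_j,t_{j+1})$,
\[
 \ip{\mu-r_t}{\Sigma^{-1}(\mu-r_t)}\le\E[q_{j+1}|\F_t]+\epsilon_t,
\]
where $q_N=0$, $\epsilon_t\ge0$ and $\E\int_0^{Nh}\epsilon_t\,dt\le CNh(\sqrt h+N^{-1/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\hat r_j:=\mu-\Sigma\hat y_j$ for $j<N$. The cost terms in \eqref{eq:fn} are convex and continuous on $L^2$. By the subdifferential sum rule there are $\F_{t_j}$-measurable $\hat\eta_j$ with $|\hat\eta_j|\le\lambda$ and
\[
 h\hat r_j=\hat\eta_j-\E[\hat\eta_{j+1}R_{j+1}|\F_{t_j}],\qquad j<N.
\]
Set $L_j:=\hat\eta_jS^\circ_{t_j}$ for $j\le N$, $L_{N+1}:=L_N$ and $\hat r_N:=0$. Then $\E[L_{j+1}-L_j|\F_{t_j}]=-h\hat r_jS^\circ_{t_j}$ for $j\le N$. For $t=t_j+\tau h$ with $\tau\in[0,1]$, define $\eta$ and $r$ by
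\[
 \eta_tS^\circ_t:=\E[(1-\tau)L_{j+1}+\tau L_{j+2}\,|\,\F_t],\qquad r_tS^\circ_t:=\E[\hat r_{j+1}S^\circ_{t_{j+1}}|\F_t].
\]
The two definitions of $\eta$ at a grid point agree, and $|\eta|\le\lambda$ because $S^\circ$ is a martingale. The drift of $\eta S^\circ$ is $h^{-1}\E[L_{j+2}-L_{j+1}|\F_t]=-r_tS_t^\circ$. This proves part 1.

By \eqref{eq:move} and the conditional Cauchy--Schwarz inequality in each coordinate,
\[
 \E\big\|r_t-\E[\hat r_{j+1}|\F_t]\big\|^2\le Ch\,\E\|\hat r_{j+1}\|^2.
\]
Hence $\mu-r_t=\Sigma\,\E[\hat y_{j+1}|\F_t]+d_t$, where $\E\int_0^{Nh}\|d_t\|^2dt\le CNh(h+1/N)$. The term $1/N$ comes from the last period, where $d_t=\mu$. Expanding the quadratic form and using Jensen's inequality gives part 2.
\end{proof}

\begin{proposition}\label{prop:compare}
\begin{enumerate}
\item If $N'h'\le Nh$, then
\[
 N'h'\,p_n(h',N')\le Nh\big(p_n(h,N)+C(\sqrt h+\sqrt{h'}+N^{-1/2})\big).
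\]
\item If $m\le N$, then $|p_n(h,N)-p_n(h,m)|\le C\big(1/(mh)+m/N\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $y$ be optimal for $(h',N')$, with dates $t_j'$ and returns $R_j'$. Put $Y_t:=y_jS^\circ_t/S^\circ_{t'_j}$ on $[t'_j,t'_{j+1})$. Take $\eta$ and $r$ from Proposition \ref{prop:dual} for $(h,N)$. Summing by parts, the expected cost of $y$ is at least
\[
 \E\sum_j\ip{\eta_{t_j'}}{y_j-y_{j-1}R_j'}=\E\int_0^{N'h'}\ip{r_t}{Y_t}\,dt.
\]
By \eqref{eq:move}, it follows that
\[
 N'h'\,p_n(h',N')\le\E\int_0^{N'h'}\big(\ip{\mu-r_t}{Y_t}-\tfrac12\ip{Y_t}{\Sigma Y_t}\big)dt+CN'h'\sqrt{h'}.
\]
The integrand is at most $\frac12\ip{\mu-r_t}{\Sigma^{-1}(\mu-r_t)}$. Now apply Proposition \ref{prop:dual} and \eqref{eq:basic}.

2. Repeating the optimizer for $m$ periods $\lfloor N/m\rfloor$ times gives $p_n(h,N)\ge(1-m/N)p_n(h,m)$.

Conversely, take the optimizer for $N$ periods, and liquidate and repurchase it at all dates in one residue class modulo $m$. The extra cost at date $j$ has mean at most $C\,\E(\|\hat y_j\|+\|\hat y_{j-1}\|)$. For some residue class, the total extra cost therefore has mean at most $CN/m$. There are at most $N/m+2$ pieces. Conditionally on its past, each is a strategy for the $m$-period problem. Hence
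\[
 Nh\,p_n(h,N)\le(N/m+2)\,mh\,p_n(h,m)+CN/m.\qedhere
\]
\end{proof}

\begin{corollary}[Net Sharpe ratios]\label{cor:kappa}
The limits
\begin{equation}\label{eq:kappa}
 \kappa_T^2:=2\lim_{N\to\infty}p(T/N,N),\qquad\kappa^2:=\lim_{T\to\infty}\kappa_T^2
\end{equation}
exist. For $h\le1$ and $T=Nh$,
\[
 |\kappa_T^2-2p(h,N)|\le C(\sqrt h+N^{-1/2}),\qquad|\kappa^2-2p(h,N)|\le C(\sqrt h+1/T).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:minmax}, Proposition \ref{prop:compare} holds with $p$ in place of $p_n$. Part 1, with $Nh=N'h'=T$, gives the first limit and the first bound. By part 2, $p(h,\infty):=\lim_Np(h,N)$ exists and lies within $C/(Nh)$ of $p(h,N)$. Part 1, with $N'=\lfloor Nh/h'\rfloor$ and $N\to\infty$, gives $|p(h,\infty)-p(h',\infty)|\le C(\sqrt h+\sqrt{h'})$. So $2p(h,\infty)$ has a limit $\kappa^2$ as $h\to0$, and the second bound holds. Letting $N\to\infty$ with $T$ fixed yields $|\kappa_T^2-\kappa^2|\le C/T$.
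\end{proof}

We now return to expected utility and treat two cases together.
\begin{itemize}
\item \emph{Fixed horizon:} $T$ is constant, $\kappa_*:=\kappa_T$, and we use steps $h=T/N$.
\item \emph{Long horizon:} $T=T_n\to\infty$, $\kappa_*:=\kappa$, and we use a fixed step $h$ with $N=\lceil T_n/h\rceil$.
\end{itemize}
The $L^1$ limits above imply that their conditional versions, given the environment, hold in probability. Only countably many such limits are used below. By the subsequence criterion for convergence in probability, we may fix a sequence of environments in $\mathcal A_n$ along which they all hold. From now on only the Brownian motions are random.

A rule for $m$ periods can be \emph{repeated} on consecutive blocks of $m$ periods. Each block uses its own Brownian increments, so the blocks are i.i.d. Nothing is held in an incomplete last block.

\begin{proposition}[Upper bound]\label{prop:upper}
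In both cases, $\limsup_nu_{n,T}(x)\le u^{\mathrm M}(x;\kappa_*)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the risk of the optimizer concentrates.} We claim that, for fixed $h$,
\begin{equation}\label{eq:conc}
 \frac1N\sum_j\E|q_j-\E q_j|\to0.
\end{equation}
Take an $\epsilon$-optimal rule for $m$ periods from Theorem \ref{thm:minmax}, and let $y$ be its repetition. For a fixed horizon take $m=N$. By \eqref{eq:basic} and Proposition \ref{prop:compare},
\[
 \limsup_n\tn{y-\hat y}^2\le C\big(\epsilon+1/(mh)\big),
\]
where the term $1/(mh)$ is absent for a fixed horizon. By Lemma \ref{lem:SE}, \eqref{eq:conc} holds with $\ip{y_j}{\Sigma y_j}$ in place of $q_j$. Also $N^{-1}\sum_j\E|q_j-\ip{y_j}{\Sigma y_j}|\le C\tn{y-\hat y}$. Let $\epsilon\to0$, and for a long horizon let $m\to\infty$. This proves the claim.

By Theorem \ref{thm:minmax}, Proposition \ref{prop:compare} and Corollary \ref{cor:kappa}, $\limsup_n2p_n(h,N)$ is at most $\kappa_*^2$ plus an error that vanishes as $h\to0$. Combine this with \eqref{eq:basic}, \eqref{eq:conc} and Proposition \ref{prop:dual}, and let $h=h_n\to0$ slowly enough. We obtain processes $\eta$ and $r$ such that
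\begin{equation}\label{eq:Theta}
 \E\Big(\frac1T\int_0^T\ip{\mu-r_t}{\Sigma^{-1}(\mu-r_t)}\,dt-\kappa_*^2\Big)^+\to0.
\end{equation}
Put $\rho:=r/(1+\delta\eta)$. Since $|\rho-r|\le C\delta|r|$, \eqref{eq:Theta} also holds for $\rho$.

\emph{Step 2: a consistent price process.} Rename the probability measure used so far $\QQ$, and rename its Brownian motion $(W,B)$ as $\mathbf W^\circ$. Let $\Lambda:=(\operatorname{diag}(\sigma^i),G^\top)$, so that $\Lambda\Lambda^\top=\Sigma$. Define
\[
 \theta:=\delta\Lambda^\top\Sigma^{-1}(\mu-\rho),\qquad\text{so that}\qquad|\theta|^2=T^{-1}\ip{\mu-\rho}{\Sigma^{-1}(\mu-\rho)}
\]
in the Euclidean norm. Fix $c>\kappa_*^2$. Let $\tau$ be the first time at which $\int_0^t|\theta_s|^2ds$ reaches $c$, capped at $T$. By Step 1, $\QQ(\tau<T)\to0$. After $\tau$, freeze $\eta$, set $r=\rho=0$, and redefine $\theta$ accordingly. Part 1 of Proposition \ref{prop:dual} still holds, and now $\int_0^T|\theta_s|^2ds\le c+C$.

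Define $\PP$ by $d\PP/d\QQ:=\mathcal E(\int\theta\cdot d\mathbf W^\circ)_T$. Then $\mathbf W:=\mathbf W^\circ-\int\theta\,dt$ is a $\PP$-Brownian motion. The process $S:=S^\circ\exp(\delta\int\rho\,dt)$ satisfies
\[
 dS/S=\delta\rho\,dt+\Lambda\,d\mathbf W^\circ=\delta\mu\,dt+\Lambda\,d\mathbf W.
\]
So under $\PP$ we have a copy of the market \eqref{eq:S}. Any admissible strategy is a non-anticipative functional of the Brownian motion, and can be run in this copy with the same law.

The price $\tilde S:=(1+\delta\eta)S$ lies in the bid-ask spread. Its $\QQ$-drift is $\delta(\rho(1+\delta\eta)-r)S=0$. Integration by parts gives $V_t\le x+\int_0^t\varphi_{s-}\cdot d\tilde S_s$. The right-hand side is a $\QQ$-local martingale bounded below, so $\E_\QQ[V_T]\le x$. With $Z:=\mathcal E(-\int\theta\cdot d\mathbf W)$ we have $Z_T=d\QQ/d\PP$. Therefore
\[
 u_{n,T}(x)\le\E_\PP[U^*(x^*Z_T)]+xx^*\qquad\text{for all }x^*>0.
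\]

\emph{Step 3: the limit.} All positive and negative moments of $Z_T$ and $Z_\tau$ are bounded in $n$. Hence $\PP(\tau<T)\to0$, and $Z_T$ may be replaced by $Z_\tau$ with an error tending to zero. By time change, $Z_\tau$ is the martingale $e^{\beta_s-s/2}$ evaluated at a stopping time bounded by $c$. Since $U^*$ is convex,
\[
 \E_\PP[U^*(x^*Z_\tau)]\le\E[U^*(x^*e^{\beta_c-c/2})].
\]
Let $n\to\infty$, then let $c\downarrow\kappa_*^2$, and minimize over $x^*$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
If $U$ is exponential or the horizon is long, then $\liminf_nu_{n,T}(x)\ge u^{\mathrm M}(x;\kappa_*)$.
\end{proposition}

\begin{proof}
If $\kappa_*=0$, it suffices not to trade. Assume that $\kappa_*>0$.

\emph{Step 1: the fund.} Take an $\epsilon$-optimal rule $y$ for $m$ periods, with $m=N$ for a fixed horizon, and repeat it. The \emph{fund} holds the amount $\delta y_j^i$ in stock $i$ at time $t_j$ and keeps these shares until $t_{j+1}$. We charge separately for closing one block and opening the next, which can only lower wealth. Put $Y_t:=y_jS_t/S_{t_j}$ on $[t_j,t_{j+1})$. The liquidation value of the fund is $F=M+D$, where $M$ is a continuous martingale and
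\[
 [M]_t=\frac1T\int_0^t\ip{Y_s}{\Sigma Y_s}\,ds,\qquad
 D_t=\frac1T\Big(\int_0^t\ip\mu{Y_s}\,ds-c_t-\ip\lambda{|Y_t|}\Big).
\]
Here $c_t$ is the sum of the quantities $\ip\lambda{|\text{trade in }Y|}$ up to time $t$.

For each $t$ in the first block, $Y_t$ is approximable once the Brownian increments over $[t_j,t]$ are added to the data; note that $e^{\delta\mu(t-t_j)}\to1$ uniformly. By Lemma \ref{lem:SE} and dominated convergence, the increments of $T[M]$ and $TD$ over one block converge in $L^1$ to constants $mh\bar q$ and $mh\bar a$. By \eqref{eq:move},
\[
 \bar a-\bar q/2\ge p(h,m)-\epsilon-C\sqrt h.
\]
By Corollary \ref{cor:kappa}, we can choose $h,m,\epsilon$ so that the right-hand side is positive and arbitrarily close to $\kappa_*^2/2$. Then $\bar a,\bar q>0$ and $\bar a^2/\bar q\ge2\bar a-\bar q$. After rescaling the rule we may assume that $\bar q=1$. The number $\kappa':=\bar a$ is then at least $\kappa_*$ minus an arbitrarily small error. Constants below may depend on the rule.

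For a fixed horizon, $[M]_T\to1$ and $D_T\to\kappa'$ in probability. Moreover
\begin{equation}\label{eq:D}
 \PP(\inf_tD_t<-C)\to0.
\end{equation}
Indeed, $y$ is bounded, and $n^{-1}\sum_iS^{\circ i}_t/S^{\circ i}_{t_j}$ is a martingale on $[t_j,t_{j+1}]$ which starts at $1$ and has variance $O(1/n)$.

For a long horizon, $[M]_{sT}\to s$ and $D_{sT}\to\kappa's$ in probability, uniformly in $s\in[0,1]$. At the ends of blocks this follows by summing the $L^1$ errors of the blocks. Within a block, the oscillations are at most $CT^{-1}\sup_t(1+\|Y_t\|^2)$. This supremum has a bounded second moment by Doob's inequality, so the largest oscillation over all blocks has mean $O(T^{-1/2})$. By time change, $(F_{sT})_{s\le1}$ converges in law, for the uniform norm, to $X_s:=\kappa's+\beta_s$. In particular \eqref{eq:D} holds again.

\emph{Step 2: stopping.} Consider a strategy that trades at grid dates, with liquidation value $V$, and fix $\underline x<x$. At the first time $V\le\underline x$, cancel any trade due at that time and liquidate. Since $V$ jumps only at trades, this leaves wealth at least $\underline x$. The stopped strategy is admissible, so
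\begin{equation}\label{eq:stop}
 u_{n,T}(x)\ge\E[U_{\underline x}(V)],\qquad
 U_{\underline x}(V):=\begin{cases}U(V_T),&\inf_tV_t>\underline x,\\U(\underline x),&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 3: exponential utility.} Take $V=x+(\kappa'/\gamma)F$. In both cases $F_T$ converges in law to $\kappa'+\beta_1$. By \eqref{eq:stop},
\[
 \liminf_nu_{n,T}(x)\ge-e^{-\gamma x-\kappa'^2/2}-e^{-\gamma\underline x}\limsup_n\PP(\inf_tV_t\le\underline x).
\]
By \eqref{eq:D} and $[M]_T\to1$, the last upper limit has a Gaussian tail in $\underline x$. Let $\underline x\to-\infty$, and then improve the fund.

\emph{Step 4: utility on the half-line, long horizon.} Fix $\underline x\in(0,x/2)$. Let $\Phi$ be the non-decreasing function giving Merton's optimal terminal wealth for capital $x-2\underline x$ and Sharpe ratio $\kappa$. Its price $\E[\Phi(\beta_1)]=x-2\underline x$ does not depend on the drift of $X$. Therefore
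\[
 2\underline x+\Phi(X_1)=x+\int_0^1H\,dX,
\]
and the corresponding wealth process stays at or above $2\underline x$. The integrand is the space derivative of the heat extension of $\Phi$, so $H\ge0$. This matters because the fund cannot be sold short at the same cost.

The functional $U_{\underline x}$ is bounded below and lower semi-continuous for the uniform norm. The process $\int H\,dX$ is a limit, uniformly in probability, of integrals of step processes
\[
 H'=\sum_lH_l(X_{s_1},\dots,X_{s_l})1_{(s_l,s_{l+1}]},
\]
with deterministic $s_l$ and bounded continuous $H_l\ge0$. So we can choose $H'$ with
\[
 \E\big[U_{\underline x}\big(x+\textstyle\int H'dX\big)\big]\ge\E[U(2\underline x+\Phi(X_1))]-\underline x.
\]
In the $n$-stock market, round the times $s_lT$ up to ends of blocks. Between consecutive rounded times hold $H_l$ units of the fund, with $H_l$ evaluated at the earlier values of $F$. Positions are zero between blocks, so changing the number of units costs nothing extra. By Step 1, the liquidation value converges in law to $x+\int H'dX$. By \eqref{eq:stop} and the portmanteau theorem,
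\[
 \liminf_nu_{n,T}(x)\ge\E[U(2\underline x+\Phi(\kappa'+\beta_1))]-\underline x.
\]
Improve the fund so that $\liminf\kappa'\ge\kappa$. By Fatou's lemma, the right-hand side has lower limit at least $u^{\mathrm M}(x-2\underline x;\kappa)-\underline x$. Finally let $\underline x\to0$.
\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower} together prove the main theorem.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:market} and \ref{ass:U} hold, and define $\kappa_T,\kappa\ge0$ by \eqref{eq:p} and \eqref{eq:kappa}. The following limits hold in probability.
\begin{enumerate}
\item For fixed $T$ and $n\to\infty$, we have $\big(u_{n,T}(x)-u^{\mathrm M}(x;\kappa_T)\big)^+\to0$. If $U$ is exponential, then
\[
 u_{n,T}(x)\to u^{\mathrm M}(x;\kappa_T)=U\big(x+\kappa_T^2/(2\gamma)\big).
\]
\item If $n\to\infty$ and $T\to\infty$ at any relative speed, then $u_{n,T}(x)\to u^{\mathrm M}(x;\kappa)$.
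\end{enumerate}
The limiting values are approached by holding non-negative amounts of a single fund, taken from a sequence of funds that does not depend on $U$ or $x$. Each of these funds is generated by a rule that does not depend on $n$.
\end{theorem}

\section{Special cases}\label{sec:cases}

\begin{example}[No costs]
Let $\lambda=0$, $\mu=1$ and $N=1$, and let $\sigma$ be constant. Then $\Psi(Q,A)=((\sqrt{\alpha Q}-|A|)^+)^2$, and it suffices to consider $Y=c(1+tz_0)$ with $t\ge0$. Optimizing over $c$ gives
\[
 \frac1{2p(h,1)}=\min_{t\ge0}\Big\{\sigma^2(1+t^2)+\big((\sqrt{\alpha(1+t^2)}-t)^+\big)^2\Big\}.
\]
Let $s>0$ solve $1/s=\sigma^2+\alpha/(1+s)$. The second summand is at least $\alpha(1+t^2)/(1+s)-t^2/s$, with equality when $t^2/(1+t^2)=\alpha s^2/(1+s)^2$. The latter number is less than one, so $2p(h,1)=s$. This is the limit of $\ip1{\Sigma^{-1}1}$ given by the Marchenko--Pastur law, as it should be.
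\end{example}

\begin{example}[Buy and hold]
Take $Y_j=c\,\operatorname{sign}(\mu)1_{\{|\mu|T>2\lambda\}}\bar R_1\cdots\bar R_j$ with $c>0$. The objective in \eqref{eq:p} is $c\,\E(|\mu|-2\lambda/T)^+-O(c^2)$, uniformly in $N$. So $\kappa_T>0$ whenever $|\mu|T>2\lambda$ with positive probability. Repetition gives $\kappa\ge\kappa_T$. Hence $\kappa>0$ for spreads of any size, unless $\mu=0$ almost surely.
\end{example}

\begin{remark}
The first-order condition for $f$ describes the optimal policy. Each stock is traded as if it were alone and carried only its idiosyncratic risk, with expected return
\[
 \mu-K\Gamma\hat Y_j-\sqrt\alpha\,J^*\Gamma\hat Y_j
\]
at date $j$. The first correction is an adapted Gaussian signal. The second is the reaction of the rest of the portfolio to this stock's own position.
\end{remark}

\section{Appendix}

Both proofs use the following fact, together with its mirror image for $J$.
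\begin{equation}\label{eq:fact}
 \text{If $\mathsf F\subseteq\HH_2$ is finite-dimensional and $Y\in L^2(\sigma(\xi,K\mathsf F))$, then $K^*Y\in\mathsf F$.}
\end{equation}
Indeed, if $v\perp\mathsf F$, then $Kv$ is centred and independent of $Y$.

\subsection{Proof of Lemma \ref{lem:SE}}

Write $\approx$ when the difference of two vectors tends to zero in norm, in probability. We construct the terms one operation at a time, and maintain the following objects.

There are finite orthonormal families $(e_p)$ in $\HH_1$ and $(v_q)$ in $\HH_2$, with spans $\mathsf E$ and $\mathsf F$. Each $e_p$ is a Lipschitz function of $\xi$ and the $Kv_q$, and each $v_q$ is a Lipschitz function of $b$ and the $Je_p$. On an extension of the market space there are standard normal vectors $\gamma_p\in\RR^k$ and $\gamma_q'\in\RR^n$, independent of each other and of the data.

If $Y$ is a Lipschitz function of $\xi$ and the $Kv_q$, let $[Y]\in\RR^n$ be obtained by substituting $\xi^i$ and $\gamma_q'^i$ in coordinate $i$. Its coordinates are i.i.d.\ copies of $Y$. Define $[\,\cdot\,]$ on the factor side in the same way. Let $P$ and $P'$ be the orthogonal projections onto the spans of the $[e_p]$ and of the $[v_q]$. The induction hypothesis has three parts.
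\begin{enumerate}
\item[(a)] Every term built so far has a value of this Lipschitz form, and $y^n\approx[\bar y]$ or $v^n\approx[\bar v]$.
\item[(b)] $\Gamma_n[e_p]\approx[\Gamma e_p]$ and $\Gamma_n^*[v_q]\approx[\Gamma^*v_q]$. The right-hand sides are defined by \eqref{eq:fact}.
\item[(c)] There is a $\sigma$-field $\mathcal G$ for which the data and all $\gamma_p$, $\gamma_q'$, $\Gamma_n[e_p]$, $\Gamma_n^*[v_q]$ are measurable. Given $\mathcal G$, the matrix $(I-P')G(I-P)$ has the law of $(I-P')\tilde G(I-P)$, where $\tilde G$ is an independent copy of $G$.
\end{enumerate}
This holds at the start with empty families. Applying a Lipschitz function preserves it.

Consider a new term $\Gamma y$. Since $\Gamma_n$ is bounded on $\mathcal A_n$, we have $\Gamma_ny^n\approx\Gamma_n[\bar y]$. If $\bar y\in\mathsf E$, then (b) gives (a) for the new term. Otherwise adjoin to $(e_p)$ the normalized component $e$ of $\bar y$ orthogonal to $\mathsf E$. It suffices to restore (b) and (c).

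Let $e'$ be the normalization of $(I-P)[e]$. By the law of large numbers it is well defined with probability tending to one, and $e'\approx[e]$. It is $\mathcal G$-measurable. By (c), after extending the space,
\[
 (I-P')Ge'=(I-P')\gamma
\]
for a standard normal $\gamma\in\RR^k$ independent of $\mathcal G$. Adding $\gamma$ to $\mathcal G$ preserves (c), since the restrictions of a Gaussian matrix to orthogonal subspaces are independent.

The rank of $P'$ is bounded, so $(I-P')\Gamma_ne'\approx\sqrt\alpha\,\gamma=\sqrt\alpha\,[Je]$. By (b) and the law of large numbers,
\[
 P'\Gamma_ne'\approx\sum_q\ip{\Gamma_n^*[v_q]}{[e]}[v_q]\approx\sum_q\ip{\Gamma^*v_q}e[v_q]=[K^*e].
\]
The last equality holds because $J^*v_q\in\mathsf E$ is orthogonal to $e$, and $K^*e\in\mathsf F$, both by \eqref{eq:fact}. Thus $\Gamma_n[e]\approx[\Gamma e]$. A new term $\Gamma^*v$ is treated in the same way, using $\Gamma^*=K+\sqrt\alpha\,J^*$.

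By (a), the empirical distribution of finitely many terms converges to the law of their values in the $2$-Wasserstein distance, in probability. On $\mathcal A_n$, the norm of each term is at most a constant times one plus the norms of the data. This gives uniform integrability, and the lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:cond}}

1. By induction and \eqref{eq:fact}, the value $\bar y$ of a stock term is a Lipschitz function of $\xi$ and $K\bar v_1,\dots,K\bar v_q$, where the $v_l$ are factor terms occurring inside $y$. The mirror statement holds for factor terms. Hence $K^*\bar y$ is a linear combination of the $\bar v_l$. So
\[
 J\bar y=\alpha^{-1/2}(\Gamma\bar y-K^*\bar y)
\]
is the value of a term, which is $s$-adapted if $y$ is. It follows that $J\TT_{1,s}\subseteq\TT_{2,s}$, and similarly $K\TT_{2,s}\subseteq\TT_{1,s}$.

We show that $\E_s\bar y\in\TT_{1,s}$, and the mirror statement, by induction on the length of the term. Write $K\bar v_l=K\E_s\bar v_l+K(\bar v_l-\E_s\bar v_l)$. The second summand depends only on layers after $s$. So $\E_s\bar y$ is a function of $\zeta,w_1,\dots,w_s$ and the $K\E_s\bar v_l$. By the induction hypothesis these all lie in $\TT_{1,s}$, and hence so does $\E_s\bar y$. Conversely, elements of $\TT_{r,s}$ are fixed by $\E_s$, because $\Gamma$ commutes with $\E_s$.

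2. Let $y'^n$ be computed as $y^n$, with the increments after $t_s$ replaced by independent copies. Given $\F_{t_s}$, the two vectors are i.i.d. Hence
\[
 \EE\big\|\E[y^n|\F_{t_s}]\big\|^2=\EE\ip{y^n}{y'^n}.
\]
Both are terms in the doubled data, and we compute the limit in a suitable Gaussian pair.

Enlarge each $\Omega_r$ by independent copies of its layers after $s$, and by one further Gaussian sequence. The new $L^2$ space contains two copies of $\HH_r$. They share $\E_s\HH_r$, and their complements to this subspace are orthogonal. So the two copies of $J$ combine to an isometry on the sum of the two copies of $\HH_1$. Extend it by mapping the orthogonal complement into the further Gaussian sequence, and do the same for $K$.

This is a Gaussian pair for the doubled data. The Gaussian variables added to either copy are independent of that copy. Hence the adjoints, and so $\Gamma$ and $\Gamma^*$, act on each copy as before. The values of $y$ and $y'$ are therefore the two copies of $\bar y$, which are conditionally i.i.d.\ given the layers up to $s$. By Lemma \ref{lem:SE}, the limit is $\E[\bar y\bar y']=\|\E_s\bar y\|^2$.\qed

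\begin{thebibliography}{99}
\bibitem{AMS} M. Akian, J. L. Menaldi and A. Sulem. On an investment-consumption model with transaction costs. \emph{SIAM J. Control Optim.} 34 (1996).
\bibitem{BM} M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57 (2011).
\bibitem{Bo} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325 (2014).
\bibitem{CO} L. Campi and M. P. Owen. Multivariate utility maximization with proportional transaction costs. \emph{Finance Stoch.} 15 (2011).
\bibitem{CCPV} M. Celentano, C. Cheng, A. Pananjady and K. A. Verchand. State evolution beyond first-order methods I: Rigorous predictions and finite-sample guarantees. arXiv:2507.19611.
\bibitem{CD} X. Chen and M. Dai. Characterization of optimal strategy for multiasset investment and consumption with transaction costs. \emph{SIAM J. Financial Math.} 4 (2013).
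\bibitem{CK} J. Cvitani\'c and I. Karatzas. Hedging and portfolio optimization under transaction costs: a martingale approach. \emph{Math. Finance} 6 (1996).
\bibitem{DN} M. H. A. Davis and A. R. Norman. Portfolio selection with transaction costs. \emph{Math. Oper. Res.} 15 (1990).
\bibitem{EPB} M. Emschwiller, B. Petit and J.-P. Bouchaud. Optimal multi-asset trading with linear costs: a mean-field approach. arXiv:1905.04821.
\bibitem{GMH} R. Ghane, V. Malik and B. Hassibi. A convex Gaussian min--max theorem for matrix variables. arXiv:2612.44434.
\bibitem{GM} P. Guasoni and J. Muhle-Karbe. Portfolio choice with transaction costs: a user's guide. arXiv:1207.7330.
\bibitem{GW} M. Gunasingam and T.-K. L. Wong. Adapted optimal transport between filtered Gaussian processes. arXiv:2604.22159.
\bibitem{JKO} J. Jeon, T. Kim and J. Oh. Long horizon portfolio choice with two illiquid stocks under CRRA utility. arXiv:2612.21561.
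\bibitem{KS} D. Kramkov and W. Schachermayer. The asymptotic elasticity of utility functions and optimal investment in incomplete markets. \emph{Ann. Appl. Probab.} 9 (1999).
\bibitem{Liu} H. Liu. Optimal consumption and investment with transaction costs and multiple risky assets. \emph{J. Finance} 59 (2004).
\bibitem{MC} M. J. P. Magill and G. M. Constantinides. Portfolio selection with transactions costs. \emph{J. Econom. Theory} 13 (1976).
\bibitem{PST} D. Possama\"\i, H. M. Soner and N. Touzi. Homogenization and asymptotics for small transaction costs: the multidimensional case. \emph{Comm. Partial Differential Equations} 40 (2015).
\bibitem{SS} S. E. Shreve and H. M. Soner. Optimal investment and consumption with transaction costs. \emph{Ann. Appl. Probab.} 4 (1994).
\bibitem{TOH} C. Thrampoulidis, S. Oymak and B. Hassibi. The Gaussian min-max theorem in the presence of convexity. arXiv:1408.4837.
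\bibitem{Ur} P. Urbani. Disordered high-dimensional optimal control. arXiv:2101.00920.
\bibitem{Ya} G. Yang. Tensor programs III: Neural matrix laws. arXiv:2009.10685.
\end{thebibliography}

\end{document}
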